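\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Count}{\textnormal{\texttt{Count}}}
\newcommand{\Sample}{\textnormal{\texttt{Sample}}}
\newcommand{\Coarse}{\textnormal{\texttt{Coarse}}}
\newcommand{\Descend}{\textnormal{\texttt{Descend}}}
\newcommand{\Fail}{\textnormal{\texttt{Fail}}}
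\newcommand{\shortrule}{\begin{center}\rule{0.5\textwidth}{0.4pt}\end{center}}

\title{Approximately counting and sampling small witnesses\\ using an uncoloured optimisation oracle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dell, Lapinskas and Meeks reduced approximately counting witnesses of size $k$ to deciding whether a colourful witness exists. We show that a far weaker primitive suffices, namely finding the largest total vertex weight of an uncoloured witness. For fixed-parameter algorithms and weighted counting, this primitive is also necessary.

More generally, let $f$ be any non-negative function on the $k$-subsets of an $n$-set. Suppose that the maximum of $f(e)\prod_{v\in e}\lambda_v$ can be approximated to within a factor $\alpha$ for every choice of $\lambda$. We estimate $\sum_e f(e)$ to relative error $\eps$ using $\eps^{-2}\alpha\cdot\OO(\log(4n/k))^k$ queries, up to logarithmic factors. We also sample from $f$, at a cost which is only polylogarithmic in the inverse error. A lower bound shows that the base of the exponential is optimal up to a $\log\log n$ factor. In particular, the best overhead of the form $g(k)\poly(n)$ has $g(k)=2^{\Theta(k\log k)}$.
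\end{abstract}

\section{Introduction}\label{sec:intro}

For many search problems, estimating the number of solutions is hardly more difficult than finding one. The classical results of this kind~\cite{Stockmeyer,VV} add hash constraints to the instance, so they apply only to problems rich enough to express such constraints. Dell, Lapinskas and Meeks~\cite{DLM22}, building on~\cite{Beame,DL}, found a substitute for the case in which the solutions, or \emph{witnesses}, are $k$-subsets of a set of $n$ vertices. Their reduction asks questions of the following form: given $k$ disjoint sets of vertices, does some witness meet all of them? They showed that $(k\log n)^{\OO(k)}$ of these \emph{colourful} queries suffice for approximate counting and sampling.

The colours cannot simply be dropped. If we may only ask whether a given set contains a witness, then polynomially many queries are needed~\cite{DLM24}, and the same is true with any number of colours less than $k$~\cite{CDGM}. On the other hand, colourful decision can be much harder than approximate counting. For example, suppose that the witnesses are the cliques and the independent sets of size $k$ in a graph. By Ramsey's theorem they can be counted approximately by naive sampling, although the colourful problem is as hard as finding a clique. Thus one natural search problem is too weak for counting, and the other is too strong. Which search problem is the right one?

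We answer this question for counting with vertex weights. The answer is \emph{uncoloured optimisation}: given a weight for each vertex, find the largest total weight of a witness. We prove that this problem is fixed-parameter tractable if and only if weighted approximate counting is. Our reduction also tolerates approximate answers, and it applies to arbitrary non-negative functions of the witness. It therefore gives approximation schemes for some sums whose largest term is W[1]-hard to compute.

We should be plain about what we do not prove. The equivalence needs vertex weights on the counting side, and we obtain no such equivalence for unweighted counting. In particular, we do not settle whether approximately counting unweighted copies of a pattern graph is hard for every class of patterns of unbounded treewidth. This would be the converse of a theorem of Arvind and Raman~\cite{AR}; see~\cite{BR}.

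In Section~\ref{sec:framework} we state our results on oracles and compare them with earlier work. In Section~\ref{sec:applications} we state the equivalence and some applications.

\subsection{The optimisation framework}\label{sec:framework}

Let $V$ be a set of $n$ vertices and let $1\le k<n$. A \emph{$k$-weighting} is a function $f\colon\binom Vk\to\Q_{\ge0}$, and a \emph{field} is a function $\lambda\colon V\to\Q_{\ge0}$. We write
\[
 Z=\sum_{e\in\binom Vk}f(e),\qquad \lambda(e)=\prod_{v\in e}\lambda_v,\qquad M(\lambda)=\max_{e\in\binom Vk}f(e)\lambda(e).
\]
For a rational $\alpha\ge1$, an \emph{$\alpha$-optimisation oracle} for $f$ answers two kinds of query.
\begin{itemize}
\item Given $e\in\binom Vk$, it returns $f(e)$.
\item Given a field $\lambda$, it returns a non-negative rational. With probability at least $19/20$, whatever happened in earlier queries, this number lies in $[M(\lambda)/\alpha,\,M(\lambda)]$.
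\end{itemize}
An \emph{exact} oracle always returns $M(\lambda)$; for such an oracle the first kind of query is a special case of the second. Our algorithms are given $V$, $k$ and $\alpha$, and see $f$ only through the oracle.

The main example is the indicator function of the edge set of a $k$-hypergraph $G$. Here $Z$ is the number of edges $e(G)$, and $\log M(\lambda)$ is the largest weight of an edge when each vertex $v$ has weight $\log\lambda_v$. Throughout the paper we write
\[
 \ell=\lceil\log(4n/k)\rceil,\qquad Q=\alpha\,(96\ell)^k\log^2n .
\]
We have made no attempt to optimise the constant $96$. Our main result is the following.

\begin{theorem}\label{thm:count}
There is a randomised algorithm $\Count(\eps,\delta)$ which, given rationals $0<\eps,\delta<1$ and an $\alpha$-optimisation oracle for $f$, outputs a number $\hat Z$ such that $|\hat Z-Z|\le\eps Z$ with probability at least $1-\delta$. It makes $\OO\big(\eps^{-2}Q\log(Q/\eps)\log(2/\delta)\big)$ queries and performs $\OO(n)$ operations per query.
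\end{theorem}

For sampling, the dependence on the error is much better.

\begin{theorem}\label{thm:sample}
There is a randomised algorithm $\Sample(\delta)$ which, given a rational $0<\delta<1$ and an $\alpha$-optimisation oracle for $f$ with $Z>0$, outputs a $k$-set or $\Fail$. Its output is within total variation distance $\delta$ of the distribution $e\mapsto f(e)/Z$. It makes $\OO\big(Q\log(Q/\delta)\log^2(2/\delta)\big)$ queries and performs $\OO(n)$ operations per query.
\end{theorem}

Both algorithms only use fields with values in $\{0\}\cup\{2^0,2^1,\dots,2^{J}\}$, where $J=\lceil\log n\rceil+5$. For hypergraphs, such queries are strictly weaker than colourful ones.

\begin{proposition}\label{prop:compare}
Let $k\ge2$.
\begin{enumerate}[(i)]
\item For a $k$-hypergraph, a $1$-optimisation query with field values as above can be answered using $\OO(3^k(J+1)^k)$ colourful queries.
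\item Deciding with probability $2/3$ whether some edge meets each of $k$ given disjoint sets of size $m$ can require $m^{k-1}/(3k)$ queries to an exact optimisation oracle.
\end{enumerate}
\end{proposition}

By part (i), Theorems~\ref{thm:count} and~\ref{thm:sample} recover the $(k\log n)^{\OO(k)}$ overhead of~\cite{DLM22}. They also remove a limitation noted there. To output each edge with probability $(1\pm\eps)/e(G)$, the sampler of~\cite{DLM22} pays a factor of $\eps^{-2}$. Taking $\delta=\eps/n^k$ in Theorem~\ref{thm:sample} replaces this by a polylogarithmic factor.

Since $x\le2^x$ for all $x$, we have $\ell^k\le k^k2^\ell\le 8k^kn$. Hence $Q\le\alpha\cdot2^{\OO(k\log k)}\poly(n)$. Our third result shows that this cannot be improved by much.

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ with the following property. Let $k,h\ge2$ be integers with $2^h\ge k$, and let $n=k2^h$. Suppose a randomised algorithm uses an exact optimisation oracle to estimate $e(G)$ to within a factor of $2$, with probability at least $2/3$, for every $n$-vertex $k$-hypergraph $G$. Then in the worst case it makes at least
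\[
 \frac1h\Big(\frac{ch}{\log h}\Big)^k
\]
queries. This remains true if the oracle also returns an optimal edge.
\end{theorem}

Here $\ell=h+2$, so the bases in the upper and lower bounds differ by a factor of $\OO(\log\log n)$. Taking $h=k$ shows that no algorithm makes $2^{o(k\log k)}\poly(n)$ queries.

We now turn to earlier work. Estimating the size of a set family from its maximum under random weights is an idea of Barvinok~\cite{Barvinok}, developed by Barvinok and Samorodnitsky~\cite{BS}. In machine learning it is known as perturb-and-MAP~\cite{HJ,BTGW}. With one random weight per vertex, these methods give bounds on $Z$ rather than $(1\pm\eps)$-approximations. Our coarse estimator is a version of theirs, and Lemma~\ref{lem:frechet} is a case of the Weibull bounds of Balog et al.~\cite{BTGW}. Ermon et al.~\cite{EGSS} obtain constant-factor estimates from optimisation, but their oracle must handle parity constraints.

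We refine coarse estimates by repeatedly taking random halves of the vertex set, as in~\cite{DLM22}, and we analyse this process as a particle filter~\cite{DelMoral}. Rejecting against a particle estimate of $Z$ is also a known device; see e.g.~\cite{DDR}. Lower bounds of the form $\log^{\Omega(k)}n$ for colourful queries were proved in~\cite{DLM24}. They do not imply Theorem~\ref{thm:lower}, since one optimisation query can do the work of $\log^{\Omega(k)}n$ colourful queries of the kind used in Proposition~\ref{prop:compare}(i). Finally, Chanda et al.~\cite{CDGM} count without colours when the oracle returns a \emph{uniformly random} witness, and Anari and Vuong~\cite{AV22} reduce in the opposite direction to us, from optimisation to rapidly mixing samplers. What we add is the observation that uncoloured, approximate optimisation is enough for $(1\pm\eps)$-approximation, the nearly matching bounds on its cost, and the equivalence below.

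\subsection{Applications}\label{sec:applications}

An \emph{FPTRAS} is a randomised algorithm which achieves relative error $\eps$ with probability at least $2/3$, in time polynomial in the input size and $1/\eps$ times a computable function of the parameter.

\begin{definition}
A \emph{weighted witness problem} $\Pi$ assigns to each instance $x$ a vertex set $V$, an integer $k$ and a $k$-weighting $f$. We require that $V$, $k$ and each value $f(e)$ can be computed in polynomial time. We call $\Pi$ a \emph{witness problem} if $f$ always takes values in $\{0,1\}$, and we then call the sets $e$ with $f(e)=1$ \emph{witnesses}.
\end{definition}

Unlike~\cite{DLM22}, we do not assume that the problem is closed under taking sub-instances. In the next theorem, fields are given in binary and $p$ is a positive integer, which plays the role of an inverse temperature.

\begin{theorem}\label{thm:equiv}
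For every weighted witness problem, the following are equivalent.
\begin{enumerate}[(a)]
\item There is an FPTRAS, with parameter $k+p$, for computing $\sum_e f(e)^p\lambda(e)$ given $(x,\lambda,p)$.
\item There are a computable function $g$ and a randomised FPT algorithm, with parameter $k+p$, which given $(x,\lambda,p)$ approximates $M(\lambda)$ to within a factor of $g(k+p)\,n^{1/p}$.
\end{enumerate}
For a witness problem, they are also equivalent to:
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item There is a randomised FPT algorithm, with parameter $k$, which given $x$ and integer vertex weights in unary computes the largest total weight of a witness, or reports that none exists.
\end{enumerate}
\end{theorem}

The step from optimisation to counting is also fine-grained.

\begin{corollary}\label{cor:fine}
Fix $k$, and suppose that the problem in Theorem~\ref{thm:equiv}(c) can be solved in time $T(x)$ when the weights have absolute value $\OO(\log n)$. Then the number of witnesses can be approximated to relative error $\eps$ in time $\eps^{-2}(T(x)+n)$, up to a factor polylogarithmic in $n/\eps$.
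\end{corollary}

We give two concrete examples. The first uses an exact weighted algorithm from the literature as a black box, so no colourful version of it has to be designed. A \emph{multicut} for a set of terminal pairs in an undirected graph is a set of edges whose removal separates every pair.

\begin{corollary}\label{cor:multicut}
There is an FPTRAS, with parameter $k$, for counting the multicuts with exactly $k$ edges.
\end{corollary}

The second uses an approximation algorithm. Here the corresponding threshold problem is W[1]-hard even for positive semidefinite matrices~\cite{Koutis}, so an exact decision oracle is not available.

\begin{corollary}\label{cor:minors}
There is an FPTRAS, with parameter $k+p$, for computing $\sum_{|S|=|T|=k}|\det A_{S,T}|^p$ given a rational matrix $A$.
\end{corollary}

In each case Theorem~\ref{thm:sample} gives a corresponding sampler.

\medskip\noindent\textbf{Organisation.} Section~\ref{sec:prelim} contains notation and two probabilistic lemmas. We prove Theorem~\ref{thm:count} in Section~\ref{sec:main}, using a coarse estimator which we construct in Section~\ref{sec:coarse}. We prove Theorem~\ref{thm:sample} in Section~\ref{sec:sampling}, and Proposition~\ref{prop:compare} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. The results of Section~\ref{sec:applications} are proved in Section~\ref{sec:corols}.

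\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\log$ for the binary logarithm, $\ln$ for the natural logarithm, and $[m]$ for $\{1,\dots,m\}$. For $S\subseteq V$, let $Z(S)=\sum_{e\subseteq S}f(e)$, so that $Z=Z(V)$. Given disjoint sets $V_1,\dots,V_k$, a \emph{transversal} is a $k$-set with one vertex in each of them.

An \emph{operation} is an arithmetic operation on rationals, or the choice of a uniformly random integer from a given range. All numbers in our algorithms have length polynomial in $k$, $\log(nQ/\eps\delta)$ and the lengths of the inputs and oracle answers.

We use the following standard fact without comment. Suppose each run of an algorithm returns a value in some interval with probability at least $2/3$. Then the median of $\OO(\log(2/\delta))$ runs lies in that interval with probability at least $1-\delta$.

\subsection{Probabilistic results}

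The first lemma bounds the moments of a sum of small variables.

\begin{lemma}\label{lem:moment}
Let $X_1,\dots,X_N$ be independent random variables with values in $[0,\beta]$, and suppose that $X=\sum_iX_i$ has mean $1$. Then $\E(X^r)\le\exp(\beta r(r-1)/2)$ for every integer $r\ge1$.
\end{lemma}

\begin{proof}
Let $c\ge0$. Since $X_i\le\beta$ and $X_i$ is independent of $X-X_i$,
\[
 \E\big(X_i(X+c)^{r-1}\big)\le\E(X_i)\,\E\big((X-X_i+\beta+c)^{r-1}\big)\le\E(X_i)\,\E\big((X+c+\beta)^{r-1}\big).
\]
Sum over $i$ and add $c\,\E((X+c)^{r-1})$ to obtain
\[
 \E\big((X+c)^r\big)\le(1+c)\,\E\big((X+c+\beta)^{r-1}\big).
\]
Iterating from $c=0$ gives $\E(X^r)\le\prod_{j=0}^{r-1}(1+j\beta)$, and the result follows.
\end{proof}

A random variable $\xi$ is \emph{Fr\'echet} if $1/\xi$ is exponential with rate $1$. The next lemma says that a Fr\'echet field rarely makes the maximum much smaller than the sum. It is a case of the bounds in~\cite{BTGW}, and we include the short proof.

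\begin{lemma}\label{lem:frechet}
Suppose that $Z>0$ and that $f$ is supported on the transversals of $V_1,\dots,V_k$. Let $\xi=(\xi_v)_{v\in V}$ be independent Fr\'echet variables. Then $\E(1/M(\xi))\le1/Z$.
\end{lemma}

\begin{proof}
We use induction on $k$. For $k=0$ the only $k$-set is empty, and $M(\xi)=Z$. For $k\ge1$ and $x\in V_1$, let
\[
 Z_x=\sum_{e\ni x}f(e),\qquad M_x=\max_{e\ni x}f(e)\,\xi(e\setminus\{x\}),
\]
and discard every $x$ with $Z_x=0$. The variables $M_x$ depend only on the values of $\xi$ outside $V_1$. Conditioned on those values, $1/M(\xi)=\min_x1/(\xi_xM_x)$ is a minimum of independent exponential variables with rates $M_x$. Its conditional mean is therefore $1/\sum_xM_x$. By the convexity of $t\mapsto1/t$,
\[
 \frac1{\sum_xM_x}=\frac1Z\Big(\sum_x\frac{Z_x}Z\cdot\frac{M_x}{Z_x}\Big)^{-1}\le\frac1Z\sum_x\frac{Z_x}Z\cdot\frac{Z_x}{M_x}.
\]
By induction $\E(Z_x/M_x)\le1$ for each $x$, and the result follows on taking expectations.
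\end{proof}

\section{The main algorithm}\label{sec:main}

In this section we prove Theorem~\ref{thm:count}. We rely on the following coarse estimator, which is the only place where optimisation queries are used. We prove the lemma in Section~\ref{sec:coarse}. Let
\[
 b=2000\,\alpha\,(48\ell)^k,\qquad B=2^kb,
\]
and say that $u$ is a \emph{valid estimate} for $S\subseteq V$ if $Z(S)\le u\le bZ(S)$.

\begin{lemma}\label{lem:coarse}
There is a randomised algorithm $\Coarse(S,\delta)$ whose output is zero or a power of two, and is a valid estimate for $S$ with probability at least $1-\delta$. It makes $\OO(\log(2/\delta))$ queries and performs $\OO(n)$ operations per query.
\end{lemma}

\subsection{Sketch proof}

The usual way to improve a coarse estimate is to condition on one vertex of the witness at a time. We avoid conditioning altogether and only ever delete vertices, which we can do by setting their field to zero. If $S'$ is a random half of $S$, then a known multiple of $Z(S')$ is an unbiased estimate of $Z(S)$. After about $\log n$ halvings only $k$ vertices remain, and we can evaluate $f$ directly.

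A single chain of halvings has enormous variance, so we keep a list of $N$ weighted sets. To form the next list, we choose $N$ parents with probability proportional to weight times coarse estimate, halve each one, and correct the weights so that there is no bias. Each new entry then carries at most a $B/N$ fraction of the current total, and so each round adds at most $B/N$ to the relative variance. This is why the cost is linear in $b$. The errors of the coarse estimates do not compound from one round to the next.

\subsection{The main algorithm}

Define sizes $s_0=n$ and $s_{i+1}=k+\lfloor(s_i-k)/2\rfloor$, and let $D$ be the least index with $s_D=k$. Then $1\le D\le2\log n$, so $BD^2=\OO(Q)$.

A fixed $k$-subset of an $s_i$-set lies in a uniformly random $s_{i+1}$-subset with probability
\begin{equation}\label{eq:p}
 p_i=\binom{s_{i+1}}k\Big/\binom{s_i}k=\prod_{j=1}^k\frac{\lfloor(s_i-k)/2\rfloor+j}{s_i-k+j}\ge2^{-k}.
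\end{equation}
A \emph{list} $L$ is a sequence of pairs $(w,S)$ with $w>0$ and $S\subseteq V$. We write
\[
 W_e(L)=f(e)\sum_{\substack{(w,S)\in L\\ e\subseteq S}}w,\qquad W(L)=\sum_eW_e(L)=\sum_{(w,S)\in L}wZ(S).
\]
If every set in $L$ has size $k$, then $|L|$ evaluations of $f$ determine all of these numbers.

\begin{framed}
\noindent\textbf{Algorithm $\Descend(N,\delta)$.}

\smallskip\noindent\textbf{Input:} A positive integer $N$ and a rational $0<\delta<1$.

\smallskip\noindent\textbf{Behaviour:} Outputs a list of at most $N$ sets of size $k$, as described in Lemma~\ref{lem:descend}.
\shortrule
\begin{enumerate}[(D1)]
\item Let $L_0$ consist of the single pair $(1,V)$. For $i=0,\dots,D-1$, carry out (D2) and (D3).
\item For each entry $(w_j,S_j)$ of $L_i$, let $u_j\leftarrow\Coarse(S_j,\delta/ND)$. Let $U\leftarrow\sum_jw_ju_j$.
\item If $U=0$, let $L_{i+1}$ be empty. Otherwise form $L_{i+1}$ from $N$ independent entries, each generated as follows. Choose $j$ with probability $w_ju_j/U$, choose $S'\subseteq S_j$ of size $s_{i+1}$ uniformly at random, and take the entry $(w',S')$ with $w'=U/(Np_iu_j)$.
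\item Output $L_D$.
\end{enumerate}
\end{framed}

The algorithm calls $\Coarse$ at most $ND$ times, so it makes $\OO(ND\log(2ND/\delta))$ queries. Using prefix sums and binary search in (D3), it performs $\OO(n)$ operations per query. The new value of $U$ is the old one times $1/(Np_i)$ times a sum of ratios of powers of two, so the lengths of the numbers grow only additively from round to round.

For the analysis, define an \emph{ideal run} of $\Descend$ by replacing each invalid estimate $u_j$ with $Z(S_j)$. By a union bound, a real run and an ideal run can be coupled so that they agree with probability at least $1-\delta$.

\begin{lemma}\label{lem:descend}
In an ideal run of $\Descend(N,\delta)$, the output $L$ satisfies:
\begin{enumerate}[(i)]
\item $\E(W_e(L))=f(e)$ for every $k$-set $e$;
\item $\E(W(L)^r)\le Z^r\exp\big(r(r-1)BD/2N\big)$ for every integer $r\ge1$.
\end{enumerate}
\end{lemma}

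\begin{proof}
We have $W_e(L_0)=f(e)$ and $W(L_0)=Z$. Condition on everything up to the end of step (D2) in round $i$. It suffices to prove that
\begin{equation}\label{eq:step}
 \E\big(W_e(L_{i+1})\big)=W_e(L_i),\qquad \E\big(W(L_{i+1})^r\big)\le W(L_i)^r\exp\big(r(r-1)B/2N\big).
\end{equation}
All estimates are valid, so $W(L_i)\le U\le bW(L_i)$. If $U=0$ then every term in~\eqref{eq:step} is zero. Suppose $U>0$, so that $W(L_i)>0$, and consider one new entry $(w',S')$.

Let $f(e)>0$. Every $j$ with $e\subseteq S_j$ has $u_j\ge Z(S_j)>0$, so
\[
 \E\big(w'\mathbf 1[e\subseteq S']\big)=\sum_{j\colon e\subseteq S_j}\frac{w_ju_j}U\cdot\frac U{Np_iu_j}\cdot p_i=\frac1N\sum_{j\colon e\subseteq S_j}w_j .
\]
Summing over the $N$ new entries gives the first part of~\eqref{eq:step}.

If the parent of $(w',S')$ has index $j$, then $Z(S')\le Z(S_j)\le u_j$. Hence by~\eqref{eq:p},
\[
 w'Z(S')\le\frac U{Np_i}\le\frac BN\,W(L_i).
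\]
Thus $W(L_{i+1})/W(L_i)$ is a sum of $N$ independent variables in $[0,B/N]$, and it has mean $1$ by the first part. The second part of~\eqref{eq:step} follows from Lemma~\ref{lem:moment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $N=\lceil20BD/\eps^2\rceil$, run $\Descend(N,1/10)$, and compute $W(L)$ for its output $L$. If $Z=0$ then $W(L)=0$. Otherwise, by Lemma~\ref{lem:descend}, in an ideal run $W(L)$ has mean $Z$ and variance at most
\[
 Z^2\big(\exp(BD/N)-1\big)\le2Z^2BD/N\le\eps^2Z^2/10 .
\]
By Chebyshev's inequality and the coupling, a real run satisfies $|W(L)-Z|\le\eps Z$ with probability at least $4/5$. We let $\Count(\eps,\delta)$ return the median of $\OO(\log(2/\delta))$ such runs. Since $ND=\OO(Q/\eps^2)$, the bounds on queries and operations follow.
\end{proof}

\section{Coarse approximate counting}\label{sec:coarse}

\subsection{Sketch proof}

Give each vertex an independent random field value which exceeds $t$ with probability about $1/t$. The largest of $m$ such values is about $m$, so for $k=1$ the maximum $M(\lambda)$ is about $Z$. For larger $k$, Lemma~\ref{lem:frechet} shows that $M(\lambda)$ is still unlikely to be much less than $Z$, and a fractional moment shows that it is unlikely to exceed $Z$ by more than a factor of $\OO(\ell)^k$.

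Lemma~\ref{lem:frechet} does need a $k$-partite weighting. However, discarding the non-colourful sets can only decrease a maximum. So it is enough that a good colouring \emph{exists}, and neither the algorithm nor the oracle ever has to see it.

\subsection{Proving Lemma~\ref{lem:coarse}}

Call a random non-negative integer $\gamma$ \emph{geometric} if $\pr(\gamma\ge j)=2^{-j}$ for all integers $j\ge0$.

\begin{lemma}\label{lem:sandwich}
Let $S\subseteq V$, and let $(\gamma_v)_{v\in S}$ be independent geometric variables. Let $\lambda_v=2^{\gamma_v}$ for $v\in S$, and let $\lambda_v=0$ otherwise. Then with probability at least $4/5$,
\[
 \frac{Z(S)}{10\cdot6^k}\le M(\lambda)\le100\,(8\ell)^kZ(S).
\]
\end{lemma}

\begin{proof}
If $Z(S)=0$ then $M(\lambda)=0$, so suppose $Z(S)>0$. We show that each inequality fails with probability at most $1/10$.

\medskip\noindent\textbf{Lower bound.} A uniformly random colouring of $S$ with $k$ colours makes a given $k$-set a transversal with probability $k!/k^k\ge3^{-k}$. So we may fix a colouring whose transversals have total weight $Z'\ge3^{-k}Z(S)$. Let $f'$ be the restriction of $f$ to these transversals, and let $M'$ denote the corresponding maximum.

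For a Fr\'echet variable $\xi$ and $t>0$, we have
\[
 \pr(\xi>t)=1-e^{-1/t}\le\min\{1,1/t\}\le\pr(2^{\gamma_v+1}>t).
\]
We may therefore couple $\lambda$ with independent Fr\'echet variables $\xi_v$ so that $\xi_v\le2\lambda_v$ for all $v\in S$. Then $M(\lambda)\ge2^{-k}M'(\xi)$. By Lemma~\ref{lem:frechet} and Markov's inequality, $M'(\xi)\ge Z'/10$ with probability at least $9/10$, as required.

\medskip\noindent\textbf{Upper bound.} Let $\theta=1-1/\ell$, and note that $\ell\ge2$. Since $1-2^{-x}\ge x/2$ for $x\in[0,1]$, each $v\in S$ satisfies
\[
 \E(\lambda_v^\theta)=\sum_{j\ge0}2^{-j-1+\theta j}=\frac1{2(1-2^{-1/\ell})}\le\ell .
\]
The set $S$ has at most $(en/k)^k\le2^{\ell k}$ subsets of size $k$, so H\"older's inequality gives $\sum_{e\subseteq S}f(e)^\theta\le2^kZ(S)^\theta$. Bounding the maximum by the sum,
\[
 \E\big(M(\lambda)^\theta\big)\le\sum_{e\subseteq S}f(e)^\theta\ell^k\le(2\ell)^kZ(S)^\theta .
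\]
By Markov's inequality, with probability at least $9/10$ we have $M(\lambda)\le(10(2\ell)^k)^{1/\theta}Z(S)$. Finally, $10^{1/\theta}\le100$ and $(2\ell)^{1/\theta}=2\ell\cdot(2\ell)^{1/(\ell-1)}\le8\ell$.
\end{proof}

\begin{framed}
\noindent\textbf{Algorithm $\Coarse(S,\delta)$.}

\smallskip\noindent\textbf{Input:} A set $S\subseteq V$ and a rational $0<\delta<1$.

\smallskip\noindent\textbf{Behaviour:} Outputs a valid estimate for $S$ with probability at least $1-\delta$.
\shortrule
\begin{enumerate}[(C1)]
\item Let $J=\lceil\log n\rceil+5$. Choose $\lambda$ as in Lemma~\ref{lem:sandwich}, but with each $\gamma_v$ replaced by $\min\{\gamma_v,J\}$, and submit it to the oracle.
\item Repeat (C1) independently $\OO(\log(2/\delta))$ times, and let $y$ be the median answer.
\item If $y=0$, output $0$. Otherwise output the least power of two which is at least $10\cdot6^k\alpha y$.
\end{enumerate}
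\end{framed}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
The truncation in (C1) changes $\lambda$ with probability at most $n2^{-J-1}\le1/64$, and the oracle errs with probability at most $1/20$. By Lemma~\ref{lem:sandwich}, each answer therefore lies between $Z(S)/(10\cdot6^k\alpha)$ and $100(8\ell)^kZ(S)$ with probability at least $4/5-1/64-1/20>2/3$. The median $y$ lies in this range with probability at least $1-\delta$. In that case the output lies between $Z(S)$ and $2000\alpha(48\ell)^kZ(S)=bZ(S)$. The bounds on queries and operations are immediate.
\end{proof}

\section{Approximate sampling}\label{sec:sampling}

We could sample by choosing $e$ with probability $W_e(L)/W(L)$, where $L$ is the output of $\Descend$. The random denominator would introduce a bias which decays only polynomially in $N$. Instead we divide by a number $C$ fixed in advance, and reject with the remaining probability. By Lemma~\ref{lem:descend}(i), bias then arises only when $W(L)>C$. By Lemma~\ref{lem:descend}(ii), this is exponentially unlikely.

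\begin{framed}
\noindent\textbf{Algorithm $\Sample(\delta)$.}

\smallskip\noindent\textbf{Input:} A rational $0<\delta<1$.

\smallskip\noindent\textbf{Behaviour:} As in Theorem~\ref{thm:sample}.
\shortrule
\begin{enumerate}[(S1)]
\item Let $C\leftarrow4\cdot\Count(1/2,\delta/4)$. If $C=0$, output $\Fail$. Let $r\leftarrow\lceil4\log(8/\delta)\rceil$, $N\leftarrow\lceil rBD\rceil$ and $R\leftarrow\lceil8\ln(4/\delta)\rceil$.
\item Make up to $R$ independent trials of the following form. Let $L\leftarrow\Descend(N,\delta/4R)$. If $W(L)\le C$, then halt and output each $k$-set $e$ with probability $W_e(L)/C$. In all remaining cases, go on to the next trial.
\item If no trial has halted, output $\Fail$.
\end{enumerate}
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
We have $RND=\OO(Q\log^2(2/\delta))$, which gives the bounds on queries and operations.

With probability at least $1-\delta/4$ we have $2Z\le C\le6Z$, and we condition on such a value of $C$. At a further cost of $\delta/4$ in total variation distance, we may assume that all runs of $\Descend$ in (S2) are ideal. A given trial then outputs $e$ with probability
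\[
 q(e)=\E\big(W_e(L)\,\mathbf 1[W(L)\le C]\big)/C\le f(e)/C,
\]
by Lemma~\ref{lem:descend}(i). By Lemma~\ref{lem:descend}(ii) and our choice of $N$, we have $\E(W(L)^r)\le Z^r\exp(r/2)$. Since $(\exp(1/2)/2)^4<1/2$, it follows that
\[
 \E\big(W(L)\,\mathbf 1[W(L)>C]\big)\le\frac{\E(W(L)^r)}{(2Z)^{r-1}}\le2Z\Big(\frac{\exp(1/2)}2\Big)^r\le\frac{\delta Z}4 .
\]
Hence the probability $q=\sum_eq(e)$ that a trial halts satisfies $(1-\delta/4)Z/C\le q\le Z/C$.

In particular $q\ge1/8$, so we reach (S3) with probability at most $(7/8)^R\le\delta/4$. Conditioned on halting earlier, we output $e$ with probability $q(e)/q$. Both $q(e)/q$ and $f(e)/Z$ are at least $q(e)C/Z$, and these lower bounds sum to at least $1-\delta/4$. So the two distributions are within total variation distance $\delta/4$. The four errors add up to at most $\delta$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Comparison with colourful queries}

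\begin{proof}[Proof of Proposition~\ref{prop:compare}]
(i) Colour $V$ uniformly at random with $k$ colours. For each $(j_1,\dots,j_k)\in\{0,\dots,J\}^k$, ask whether some edge meets all $k$ of the sets $\{v\colon v\text{ has colour }i\text{ and }\lambda_v=2^{j_i}\}$. Repeat this with $3^{k+1}$ independent colourings. Return the largest value of $2^{j_1+\dots+j_k}$ for which the answer was yes, or $0$ if there is none. The result never exceeds $M(\lambda)$. It equals $M(\lambda)$ unless a fixed optimal edge is never colourful, which has probability at most $(1-3^{-k})^{3^{k+1}}<1/20$. A value $f(e)$ can be found with one colourful query on singletons.

(ii) Let $V_1,\dots,V_k$ be the given sets, and let $V$ be their union. Let $G_0$ contain every $k$-set which is not a transversal, and let $G_e$ be $G_0$ together with one transversal $e=\{v_1,\dots,v_k\}$, where $v_i\in V_i$. Suppose that a field $\lambda$ has different maxima in $G_0$ and $G_e$. Then $\lambda(e)$ is positive and exceeds the weight of every edge of $G_0$.

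Let $v_i$ minimise $\lambda$ on $e$. For $j\ne i$ and $u\in V_j\setminus e$, replacing $v_i$ by $u$ gives an edge of $G_0$, so $\lambda_u<\lambda_{v_i}\le\lambda_{v_j}$. Thus $v_j$ is the unique maximiser of $\lambda$ on $V_j$ for all $j\ne i$. It follows that one query distinguishes $G_0$ from $G_e$ for at most $km$ of the $m^k$ choices of $e$. For a uniformly random $e$, the runs on $G_0$ and $G_e$ must differ with probability at least $1/3$, and the bound follows.
\end{proof}

\subsection{Proving Theorem~\ref{thm:lower}}

We hide a complete $k$-partite hypergraph inside a sparse random one. The hidden part has most of the edges, but its side lengths are chosen at random from about $h^{k-1}$ possibilities with the same product. We will see that a query can only be well suited to about $(\log h)^k$ of these possibilities at once.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
At least one query is always needed, so by decreasing $c$ we may assume that $h$ exceeds any given constant.

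\medskip\noindent\textbf{The hard instances.} Split $V$ into sets $V_1,\dots,V_k$ of size $m=2^h$, and let $t=\lfloor h/2\rfloor$. By the pigeonhole principle, there is an integer $\sigma$ such that the set
\[
 \calA=\big\{a\in\{0,\dots,t\}^k\colon a_1+\dots+a_k=\sigma\big\}
\]
has size at least $(t+1)^k/(kt+1)\ge(h/2)^{k-1}/k$. Let $K=1000\cdot2^k$, $\rho=2^{-\sigma}/K$ and $\mu=\rho m^k$.

Let $G_0$ contain each transversal independently with probability $\rho$. Independently of $G_0$, choose $a\in\calA$ uniformly at random, and form $A_i\subseteq V_i$ by including each vertex independently with probability $2^{-a_i}$. Let $P$ be the set of transversals of $A_1,\dots,A_k$, and let $G_1=G_0\cup P$.

By Markov's inequality, $e(G_0)\le100\mu$ with probability at least $0.99$. Given $a$, each $|A_i|$ is binomial with mean $m2^{-a_i}\ge\sqrt m$. By a Chernoff bound, all of them are at least half their means, except with probability at most $k\exp(-\sqrt m/8)\le0.01$; here we use $k\le m$. In that case $e(G_1)\ge2^{-k-\sigma}m^k=1000\mu$. So if we run the algorithm on $G_0$ and $G_1$ with the same random bits, the two runs differ with probability at least $1/3-0.02>0.3$.

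\medskip\noindent\textbf{The oracle.} Given $\lambda$, rank the vertices of each $V_i$ from $1$ to $m$ in non-increasing order of $\lambda$, breaking ties in a fixed way. This identifies transversals with rank vectors $r\in[m]^k$. Order the transversals by non-increasing $\lambda(e)$, breaking ties lexicographically by rank vector. The oracle returns the first edge in this order, or reports that there is none. This determines $M(\lambda)$ and an optimal edge. Note that if $P\neq\emptyset$, then its first member is the vector $r^*$ in which $r_i^*$ is the least rank of a vertex of $A_i$.

Consider the run on $G_0$. Say that a query \emph{scans} the transversals up to and including its answer, or all of them if there is no edge. Let $R_j$ be the set of transversals scanned for the first time by the $j$th query. Given the history, each unscanned transversal is an edge independently with probability $\rho$, and a scan stops at the first edge it meets. Hence $\E|R_j|\le1/\rho=K2^\sigma$.

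Suppose that the two runs first differ at query $j$. Then the vector $r^*$ for that query is scanned by it and is not an edge of $G_0$. No earlier query scanned this transversal, since otherwise the runs would already have differed. So $r^*\in R_j$. The run on $G_0$ is independent of $a$ and of $A_1,\dots,A_k$. Therefore, if the algorithm makes at most $q$ queries,
\begin{equation}\label{eq:differ}
 0.3\le\sum_{j=1}^q\E\sum_{r\in R_j}\varphi(r),\qquad\text{where}\quad
 \varphi(r)=\frac{2^{-\sigma}}{|\calA|}\sum_{a\in\calA}\prod_{i=1}^k(1-2^{-a_i})^{r_i-1}
\end{equation}
is the probability that $r^*=r$, and $R_j$ is written in the rank coordinates of query $j$.

\medskip\noindent\textbf{Bounding $\varphi$.} Let $H=h+1$, let $\tau=1/\log H\le1$, and write $\pi(r)=r_1\cdots r_k$. For $a\in\calA$, put $z_i=r_i2^{-a_i}$. Then $(1-2^{-a_i})^{r_i-1}\le3\exp(-z_i)$ and $\prod_iz_i=\pi(r)2^{-\sigma}$, so
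\[
 \prod_{i=1}^k(1-2^{-a_i})^{r_i-1}\le3^k\Big(\frac{2^\sigma}{\pi(r)}\Big)^\tau\prod_{i=1}^kz_i^\tau\exp(-z_i).
\]
We sum the right-hand side over all $a\in\Z^k$. As $a_i$ ranges over $\Z$, the value $z_i$ ranges over a geometric progression with ratio $2$. The terms $z_i^\tau\exp(-z_i)$ with $z_i\le1$ sum to at most $1/(1-2^{-\tau})\le2/\tau$. Those with $z_i>1$ sum to at most $\sum_{s\ge0}2^s\exp(-2^s)<1$. Hence
\begin{equation}\label{eq:phi}
 \varphi(r)\le\frac{2^{-\sigma}}{|\calA|}\Big(\frac9\tau\Big)^k\Big(\frac{2^\sigma}{\pi(r)}\Big)^\tau .
\end{equation}

We have $y^\tau\le1+y$ for all $y\ge0$, and $H^\tau=2$. Thus
\[
 \Big(\frac{2^\sigma}{\pi(r)}\Big)^\tau\le2^k\Big(1+\frac{2^\sigma}{\pi(r)H^k}\Big).
\]
Moreover, $\sum_{r\in[m]^k}1/\pi(r)\le(1+\ln m)^k\le H^k$. Together with~\eqref{eq:phi}, this gives
\[
 \E\sum_{r\in R_j}\varphi(r)\le\frac{(18\log H)^k}{|\calA|}\cdot\frac{\E|R_j|+2^\sigma}{2^\sigma}\le\frac{(18\log H)^k(K+1)}{|\calA|}.
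\]
By~\eqref{eq:differ}, we conclude that
\[
 q\ge\frac{0.3\,(h/2)^{k-1}}{1001\,k\,2^k\,(18\log(h+1))^k},
\]
which is at least $h^{-1}(ch/\log h)^k$ for a suitable absolute constant $c>0$.
\end{proof}

\section{Corollaries of Theorems~\ref{thm:count} and~\ref{thm:sample}}\label{sec:corols}

By taking medians, we may assume that each randomised subroutine below errs with probability at most $1/20$. Instances with $k\ge n$ are trivial, so we ignore them.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
\textbf{(b) implies (a).} We apply Theorem~\ref{thm:count} to the weighting $f'(e)=f(e)^p\lambda(e)$, and must implement its oracle. Given a query field $\lambda'$, let $\nu_v$ be the largest power of two with $\nu_v^p\le\lambda_v\lambda'_v$, or $0$ if $\lambda_v\lambda'_v=0$. Then
\[
 (f(e)\nu(e))^p\le f'(e)\lambda'(e)\le2^{pk}(f(e)\nu(e))^p\qquad\text{for all }e.
\]
Run the algorithm of (b) on $(x,\nu,p)$, scaled so as to approximate from below, and raise its answer to the power $p$. This gives an $\alpha$-optimisation oracle for $f'$ with $\alpha=g'(k+p)\poly(n)$, for some computable $g'$ and a polynomial that does not depend on $k$ or $p$. Since $Q\le\alpha\cdot2^{\OO(k\log k)}\poly(n)$, we obtain an FPTRAS.

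\medskip\noindent\textbf{(a) implies (b).} Let $s=kp$ and $M=M(\lambda)$. The sum $\sum_ef(e)^s\lambda(e)^s$ lies between $M^s$ and $n^kM^s$. Applying (a) with exponent $s$, field $\lambda^s$ and $\eps=1/2$ therefore gives a number $\hat Z\in[M^s/2,\,3n^kM^s/2]$. If $\hat Z=0$, output $0$. Otherwise output the largest power of two $y$ with $y^s\le2\hat Z/(3n^k)$. Then $y\le M$ and $(2y)^s>M^s/(3n^k)$, so $y\ge M/(6n^{1/p})$.

\medskip\noindent\textbf{(c) implies (b).} Give each vertex with $\lambda_v>0$ the weight $\lfloor\log\lambda_v\rfloor$, and let $w$ bound the absolute values of these weights. Note that $w$ is at most the input length. Give every other vertex the weight $-2kw-1$. A witness then has total weight at least $-kw$ if and only if $\lambda$ is positive on it. If there is no such witness, then $M(\lambda)=0$. Otherwise the optimum $\omega$ satisfies $2^\omega\le M(\lambda)\le2^{\omega+k}$.

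\medskip\noindent\textbf{(b) implies (c).} Take $p=1$, and let $\Lambda$ be an integer greater than the square of the approximation factor in (b). Given weights $w_v$, set $\lambda_v=\Lambda^{w_v}$. Then $M(\lambda)$ is zero if there is no witness, and is $\Lambda^\omega$ otherwise, where $\omega$ is the optimum. The approximation determines which case holds, and determines $\omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fine}]
All fields in Theorem~\ref{thm:count} take values in $\{0\}\cup\{2^0,\dots,2^J\}$. The proof that (c) implies (b) therefore implements an exact query, up to the error probability of the assumed algorithm, using weights of absolute value at most $2kJ+1$. For fixed $k$ and $\alpha=1$, the quantity $Q$ is polylogarithmic in $n$.
\end{proof}

\subsection{Application to multicuts}

We use the following theorem of Kim, Masa\v r\'ik, Pilipczuk, Sharma and Wahlstr\"om~\cite{KMPSW}. There is a randomised FPT algorithm, with parameter $k$, which given an undirected graph with positive integer edge weights, a set of terminal pairs and an integer $W$, decides whether there is a multicut with at most $k$ edges and weight at most $W$.

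By binary search, it computes the least weight of such a multicut. It also handles non-negative weights $w$, on replacing them by $(k+1)w+1$, and it can be made to avoid specified edges by giving them large weights.

\begin{proof}[Proof of Corollary~\ref{cor:multicut}]
We verify Theorem~\ref{thm:equiv}(c), taking $V$ to be the edge set of the graph. After negating the weights, we must find the least weight of a multicut with exactly $k$ edges, for arbitrary integer weights $w$. Let $F$ be a set of $k$ lightest edges. Adding a constant to all weights shifts the optimum by a known amount, so we may assume that $w\le0$ on $F$ and $w\ge0$ elsewhere.

For each $A\subseteq F$, delete $A$ from the graph. Then find the least weight of a multicut $Y$ in the remaining graph with $Y\cap F=\emptyset$ and $|Y|\le k-|A|$. We claim that the optimum is the least value of $w(A)+w(Y)$ found in this way.

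Indeed, an optimal multicut $X$ is a candidate, with $A=X\cap F$ and $Y=X\setminus F$. Conversely, each set $A\cup Y$ is a multicut. It can be padded to exactly $k$ edges using edges of $F\setminus A$, and this does not increase its weight.
\end{proof}

\subsection{Application to minors}

Anari and Vuong~\cite{AV20} give a polynomial-time algorithm which, given a matrix and an integer $k$, finds a $k\times k$ submatrix whose determinant has absolute value within a factor $k^{\OO(k)}$ of the largest.

\begin{proof}[Proof of Corollary~\ref{cor:minors}]
Let $V$ be the disjoint union of the rows and the columns of $A$. Define a $2k$-weighting by $f(S\cup T)=|\det A_{S,T}|$ if $S$ is a set of $k$ rows and $T$ is a set of $k$ columns, and by $f=0$ on all other sets. Given a field $\lambda$, multiply each row and column $v$ of $A$ by $\lambda_v$. Then $M(\lambda)$ is the largest absolute value of a $k\times k$ minor of the resulting matrix. So the algorithm of~\cite{AV20} establishes Theorem~\ref{thm:equiv}(b), and the result follows from part (a) with $\lambda\equiv1$.
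\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AV20} N.~Anari and T.-D.~Vuong, \emph{An extension of Pl\"ucker relations with applications to subdeterminant maximization}, APPROX/RANDOM 2020.

\bibitem{AV22} N.~Anari and T.-D.~Vuong, \emph{From sampling to optimization on discrete domains with applications to determinant maximization}, COLT 2022.

\bibitem{AR} V.~Arvind and V.~Raman, \emph{Approximation algorithms for some parameterized counting problems}, ISAAC 2002.

\bibitem{BTGW} M.~Balog, N.~Tripuraneni, Z.~Ghahramani and A.~Weller, \emph{Lost relatives of the Gumbel trick}, ICML 2017; arXiv:1706.04161.

\bibitem{Barvinok} A.~Barvinok, \emph{Approximate counting via random optimization}, Random Structures Algorithms 11 (1997), 187--198.

\bibitem{BS} A.~Barvinok and A.~Samorodnitsky, \emph{Random weighting, asymptotic counting, and inverse isoperimetry}, Israel J. Math. 158 (2007); arXiv:math/0302177.

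\bibitem{Beame} P.~Beame, S.~Har-Peled, S.~Natarajan Ramamoorthy, C.~Rashtchian and M.~Sinha, \emph{Edge estimation with independent set oracles}, ACM Trans. Algorithms 16 (2020).

\bibitem{BR} M.~Bressan and M.~Roth, \emph{Exact and approximate pattern counting in degenerate graphs: new algorithms, hardness results, and complexity dichotomies}, FOCS 2021; arXiv:2103.05588.

\bibitem{CDGM} D.~Chanda, B.~D.~Das, A.~Ghosh and G.~Mishra, \emph{Power of conditional sampling on hypergraphs}, arXiv:2610.23364 (2026).

\bibitem{DDR} G.~Deligiannidis, A.~Doucet and S.~Rubenthaler, \emph{Ensemble rejection sampling}, preprint, 2020.

\bibitem{DL} H.~Dell and J.~Lapinskas, \emph{Fine-grained reductions from approximate counting to decision}, STOC 2018.

\bibitem{DLM22} H.~Dell, J.~Lapinskas and K.~Meeks, \emph{Approximately counting and sampling small witnesses using a colourful decision oracle}, SIAM J. Comput. 51 (2022).

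\bibitem{DLM24} H.~Dell, J.~Lapinskas and K.~Meeks, \emph{Nearly optimal independence oracle algorithms for edge estimation in hypergraphs}, ICALP 2024.

\bibitem{DelMoral} P.~Del Moral, \emph{Feynman--Kac Formulae}, Springer, 2004.

\bibitem{EGSS} S.~Ermon, C.~P.~Gomes, A.~Sabharwal and B.~Selman, \emph{Taming the curse of dimensionality: discrete integration by hashing and optimization}, ICML 2013; arXiv:1302.6677.

\bibitem{HJ} T.~Hazan and T.~Jaakkola, \emph{On the partition function and random maximum a-posteriori perturbations}, ICML 2012.

\bibitem{KMPSW} E.~J.~Kim, T.~Masa\v r\'ik, M.~Pilipczuk, R.~Sharma and M.~Wahlstr\"om, \emph{On weighted graph separation problems and flow augmentation}, SIAM J. Discrete Math. 38 (2024).

\bibitem{Koutis} I.~Koutis, \emph{Parameterized complexity and improved inapproximability for computing the largest $j$-simplex in a $V$-polytope}, Inform. Process. Lett. 100 (2006).

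\bibitem{Stockmeyer} L.~Stockmeyer, \emph{The complexity of approximate counting}, STOC 1983.

\bibitem{VV} L.~G.~Valiant and V.~V.~Vazirani, \emph{NP is as easy as detecting unique solutions}, Theoret. Comput. Sci. 47 (1986).

\end{thebibliography}
\end{document}
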